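\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Pp}{\hat{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\adss}{\ensuremath{AdS_5\times S^5}}

\title{Summing small holes to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kruczenski recast the planar diagrams of open strings on $N$ D3-branes as the evolution of a closed string with Hamiltonian $H=H_0-g_sN\Pp$, and showed that small holes reduce $H$ to a local operator far from the branes. He proposed that this operator describes the superstring in the D3-brane background, and suggested that no terms of higher order in $g_sN$ are needed. We prove both statements for the local Hamiltonian and extend them to any distribution of parallel D$p$-branes with $1\le p\le7$. The Hamiltonian is linear in the harmonic function and equals that of the Green-Schwarz string, including all fermionic terms. Its supersymmetries act linearly and close off shell, so a momentum cutoff preserves them. With this cutoff, all relevant and marginal corrections vanish for any number of holes and at every order in $\alpha'$, and the cutoff can be removed without counterterms. In particular, the light-cone Green-Schwarz string in \adss\ and in the full multi-center D3-brane geometry is ultraviolet finite at every loop order. Holes of finite size are not treated.
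\end{abstract}

\noindent{\sc Keywords:} string theory, D-branes, large-$N$ limit, light-cone gauge.

\section{Introduction}
\label{intro}

The idea that planar diagrams add up to the world-sheet of a string goes back to 't Hooft \cite{largeN}. D-branes \cite{Dbranes} and the AdS/CFT correspondence \cite{malda} make it concrete: filling a world-sheet with holes that end on $N$ D3-branes should have the same effect as curving the space in which the closed string moves.

Kruczenski studied this directly in \cite{KI,KII}, which we call (I) and (II). In light-cone gauge a hole is a slit. After the two world-sheet coordinates are exchanged, the sum over slits is the Dyson series of $H=H_0-\lambda\Pp$, where $\lambda=g_sN$ and $\Pp$ inserts one hole. Paper (II) computes $\Pp$ for the superstring and shows that small holes give a local supersymmetric Hamiltonian. Its bosonic part describes a string in the full D3-brane metric in the gauge $X^+=\sigma$, called $\sigma$-gauge.

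Two questions were left open. The first is whether the fermionic terms are those of the Green-Schwarz (GS) string. The second is what happens when holes collide. Collisions can produce divergences, which would require contact terms of order $\lambda^2$ and higher, as they do in light-cone string field theory \cite{contact}. Paper (II) gives reasons to expect none, but its calculation involves a single hole.

Here we answer both questions for the small hole Hamiltonian. We write it as $T+V[f]$, where $T$ is quadratic and $V[f]$, given in (\ref{V}), is linear in a harmonic function $f$. In this form it is defined for parallel D$p$-branes at arbitrary positions. We show that:
\begin{enumerate}
\item $T+V[f]$ is the complete $\sigma$-gauge Hamiltonian of the GS string in the D$p$-brane background, for $1\le p\le7$.
\item It is not renormalized. For any number of holes and any number of world-sheet loops, the corrections to the relevant and marginal couplings vanish, finite parts included.
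\item At every such order, the off-shell correlation functions converge when the ultraviolet cutoff is removed. No counterterm or field renormalization is needed.
\end{enumerate}
The last two points are the main result. The reason for them is short. Supersymmetry forces any local correction to be $V[F]$ with $F$ harmonic. Diagrams with $n$ holes make $F$ a polynomial of degree $n$ in $f-1$ and its derivatives. For $n\ge2$, such a polynomial can be harmonic for every harmonic $f$ only if it vanishes for all of them.

For the full brane geometry, the earlier results we know of stop at a fixed order. Berenstein and Leigh \cite{BL} replaced holes by vertex operators in the NSR formalism and gave evidence for non-renormalization at two loops. Green and Stahn \cite{GreenStahn} showed that their proposed form of the $\alpha'^3$ terms leaves the multi-center D3-brane solution unchanged.

For \adss\ there are all-order arguments based on its maximal symmetry \cite{MT,KR}, and a proof of quantum consistency in the pure spinor formalism \cite{Berkovits}. The argument for the GS string assumes that $\kappa$-symmetry survives quantization. Finiteness of the light-cone action \cite{MTlc,MTT} has been checked through two loops for particular observables \cite{Giombi}, while the lattice cutoff reviewed in \cite{lattice} needs fine tuning already at one loop. The role of the regulator and the measure at two loops is the subject of the recent papers \cite{BKT,Tseytlin}. To our knowledge, no explicit cutoff has been shown before to make the GS string in these backgrounds finite to all orders.

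Several of our tools are known. The GS action to quadratic order, and its truncation at quartic order in light-cone gauge, are due to \cite{CLPS,Sahakian,Wulff}. The $SO(8)$ treatment of D-brane supersymmetry follows \cite{GG}. If $\sigma$ is regarded as time, $V[f]$ is an action of ${\cal N}=8$ mechanics, where the appearance of a harmonic function is well known \cite{DE,ILS}. We rederive what we need of that. Excluding counterterms because they must obey the same constraint as the action is an idea familiar from hyper-K\"ahler sigma models \cite{AG}. The convergence proof uses the flow equation method of \cite{Polchinski,KKS}.

The plan is the following. Section \ref{review} recalls what we take from (II). Section \ref{operator} constructs $V[f]$ and proves that it is unique. Section \ref{GS} identifies it with the GS Hamiltonian, and section \ref{many} treats an arbitrary number of holes. Section \ref{checks} contains two checks, section \ref{finite} comments on holes of finite size, and we conclude in section \ref{conclusions}. The appendices contain $SO(8)$ identities and the estimates needed to remove the cutoff.

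\section{Small holes in light cone gauge}
\label{review}

The coordinates perpendicular to the branes are $Y^I$, $I=1,\ldots,9-p$, with momenta $P_I$. The parallel ones are $X^\pm$ and $X^a$, $a=10-p,\ldots,8$, and $X^a$ has momentum $\Pi_a$. Dots and primes denote $\partial_\tau$ and $\partial_\sigma$. To treat all $p$ at once we define the T-dual variables
\begin{equation}
Y'^a=\Pi_a,\qquad P_a=X'^a ,
\label{Tdual}
\end{equation}
and let $i=(I,a)$ take eight values. This is only a notation, since $Y^a$ will always appear differentiated.

The fermions are two spinors $\psi,\chi$ in the ${\bf 8}_s$ of $SO(8)$. The field $\psi$ is the combination of left and right movers that vanishes on a slit, called $(\Theta^A,\bar\Lambda_A)$ in (II), and $\chi$ is its conjugate. We absorb factors of $i$ into the fermions, as reality conditions play no role below. The action is $\hbar^{-1}\int{\cal L}$ with $\hbar=2\pi\alpha'$. For the free string,
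\begin{gather}
\int d\sigma\,{\cal L}=\int d\sigma\,\big(P_i\dot Y^i+\chi\dot\psi\big)-T-V[1],\nonumber\\
T=\frac12\int d\sigma\,(P^2-\chi\chi'),\qquad V[1]=\frac12\int d\sigma\,(Y'^2-\psi\psi') ,
\label{free}
\end{gather}
so that $\hbar H_0=T+V[1]$.

The branes preserve sixteen supersymmetries. Eight of them are constant shifts of $\chi$. To write the other eight, take a commuting unit spinor $\eps$ in the ${\bf 8}_c$. The spinors $\gamma^i\eps$ are an orthonormal basis of the ${\bf 8}_s$, and we denote components in this basis by $\psi^i=\psi\gamma^i\eps$ and $\chi^i=\chi\gamma^i\eps$. The charge $Q_\eps=\int d\sigma\,(P_i\psi^i-Y'^i\chi^i)$ acts as
\begin{equation}
Q_\eps Y^i=\psi^i,\quad Q_\eps\psi^i=Y'^i,\qquad Q_\eps\chi^i=-P_i,\quad Q_\eps P_i=-\chi'^i .
\label{susy}
\end{equation}
Thus $Q_\eps^2=\partial_\sigma$ without use of the equations of motion. The pairs $(Y,\psi)$ and $(P,\chi)$ do not mix, and $T$ and $V[1]$ are separately invariant.

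The operator $\Pp$ of (II) is an integral over the position and width of a slit. Slits of vanishing width give a pole at $q^2=0$, where $q$ is the momentum transferred to the branes. We call the contribution of this pole the small hole operator. We use three of its properties, established in (II) for $p=3$:
\begin{itemize}
\item[(i)] It is local, depends only on $Y^I$, $\Pi_a$ and $\psi$, and has dimension two. Here $Y$, $\psi$ and a derivative have dimensions $0$, $\frac12$ and $1$.
\item[(ii)] It is invariant under (\ref{susy}).
\item[(iii)] Its bosonic part adds $\frac12\int d\sigma\,h(Y)Y'^iY'^i$ to $\hbar H$, with $h=4\pi\alpha'^2\lambda/(Y^IY^I)^2$.
\end{itemize}
Each hole ends on one brane, so for separated branes $h$ is the sum of the individual contributions. From now on $h$ is any harmonic function on an open set of $\mathbb{R}^8$, and $f=1+h$. For D$p$-branes, $h$ does not depend on $Y^a$.

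\section{The small hole operator $V[f]$}
\label{operator}

Write $R^{ij}=\psi\gamma^{ij}\psi$, $f_i=\partial_if$ and $f_{ij}=\partial_i\partial_jf$, and define
\begin{equation}
V[f]=\int d\sigma\left[\frac12 f\,(Y'^2-\psi\psi')-\frac14 f_j\,Y'^iR^{ij}+\frac1{96}f_{ij}\,R^{ik}R^{jk}\right].
\label{V}
\end{equation}
This section proves the following statement. \emph{Consider a Grassmann even local functional of $Y$ and $\psi$, of dimension at most two and even under $\tau\to-\tau$. It is invariant under all $Q_\eps$ if and only if, up to a constant, it equals $\int d\tau\,V[f]$ with $f$ harmonic.} The coefficient functions may be smooth functions or formal power series.

\subsection{Construction of $V[f]$}

Fix $\eps$ and let $\Omega_{ijkl}=\eps\gamma^{ijkl}\eps$. For any function $f$, the density
\begin{equation}
{\cal V}_\eps=Q_\eps\left[\frac12f\,\psi^iY'^i-\frac1{12}f_j\,\Omega_{ijkl}\psi^i\psi^k\psi^l\right]
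\end{equation}
changes by a total derivative under $Q_\eps$. Using $R^{ij}=2\psi^i\psi^j+\Omega_{ijkl}\psi^k\psi^l$ from appendix \ref{formulas}, we obtain
\begin{equation}
{\cal V}_\eps=\frac12f\,(Y'^2-\psi\psi')-\frac14f_jY'^iR^{ij}+W_\eps,\qquad
W_\eps=-\frac1{12}f_{jm}\psi^m\psi^iR^{ij}.
\label{Veps}
\end{equation}
Only $W_\eps$ refers to $\eps$. If it is in fact independent of $\eps$, then $\int{\cal V}_\eps$ has all eight supersymmetries.

The term $W_\eps$ is linear in $\eps\eps^T$, which is $\frac18$ times the identity plus a traceless part in the ${\bf 35}_c$. The identity replaces $\psi^m\psi^i$ by $\frac18R^{mi}$ and gives the last term of (\ref{V}). The ${\bf 35}_c$ cannot couple to the traceless part of $f_{jm}$, because there is no covariant map ${\bf 35}_v\otimes{\bf 35}_c\to\Lambda^4{\bf 8}_s$ (appendix \ref{formulas}). The trace of $f_{jm}$ contributes
\begin{equation}
\frac1{96}\,f_{mm}\,\Omega_{ijkl}\psi^i\psi^j\psi^k\psi^l .
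\end{equation}
The polynomial $\Omega_{ijkl}\psi^i\psi^j\psi^k\psi^l$ is nonzero. Its average over $\eps$ vanishes, since $\Lambda^4{\bf 8}_s$ contains no singlet, so it does depend on $\eps$. Hence $W_\eps$ is independent of $\eps$ exactly when $f$ is harmonic, and in that case $\int d\sigma\,{\cal V}_\eps=V[f]$.

\subsection{Uniqueness of $V[f]$}

The charge $Q_\eps$ raises the dimension by $\frac12$ and preserves the number of $\tau$ derivatives. Terms that differ in either number can therefore be treated separately. Let $E_\eps$ be the orthogonal matrix defined by $\psi^i=(E_\eps\psi)^i$. We use a fact proved in appendix \ref{formulas}: if $E_\eps^TGE_\eps$ is independent of $\eps$, then the matrix $G$ is a multiple of the identity.

At dimension zero we have a function $U(Y)$. Its variation is $\psi^i\partial_iU$, so $U$ is constant.

At dimension one the general density is $A_iY'^i+\frac12\psi B\psi$. Let ${\cal A}_{ij}=\partial_iA_j-\partial_jA_i$. The part of the variation linear in $\psi$ vanishes only if $E_\eps^T{\cal A}E_\eps=B$ for all $\eps$. Then ${\cal A}$ is both antisymmetric and a multiple of the identity. So ${\cal A}=B=0$, and the density is a total derivative.

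At dimension two, a density with two $\tau$ derivatives can be brought to the form $\frac12G_{ij}\dot Y^i\dot Y^j$. Its variation contains $-G_{ij}\psi^i\ddot Y^j$, which nothing can cancel. Hence $G=0$.

There remains the density
\begin{equation}
\frac12G_{ij}Y'^iY'^j-\frac12\psi M\psi'+Y'^i\,\psi B_i\psi+w ,
\end{equation}
where $G$ and $M$ are symmetric and $w$ is quartic in $\psi$. In the part of the variation linear in $\psi$, integrate by parts so that no derivative acts on $\psi$. The terms with $Y''$ give $E_\eps^TGE_\eps=M$. Hence $G$ and $M$ both equal a single function $f$ times the identity.

Now subtract the density (\ref{Veps}) built from this $f$. The difference is $Y'^i\psi\tilde B_i\psi+w-W_\eps$, with $\tilde B_i$ independent of $\eps$, and its integral is invariant under $Q_\eps$. At linear order in $\psi$ this gives $(Y'^i\tilde B_i)(Y'^j\gamma^j)\eps=0$ for all $\eps$. The matrix $Y'^j\gamma^j$ is invertible for $Y'\ne0$, so $\tilde B_i=0$. At cubic order we then have $Y'^i\,\partial(w-W_\eps)/\partial\psi^i=0$, so $w=W_\eps$. Since $w$ does not depend on $\eps$, $f$ is harmonic and the functional is $V[f]$. This completes the proof.

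Properties (i)--(iii) now identify the small hole Hamiltonian of (II) as
\begin{equation}
\hbar H=T+V[f]=\hbar H_0+V[h].
\label{H}
\end{equation}
For $p\neq3$ we take (\ref{H}) as the definition of $H$.

\section{The Green-Schwarz string in $\sigma$-gauge}
\label{GS}

We now show that (\ref{H}) is the Hamiltonian of the GS string in the D$p$-brane solution,
\begin{equation}
ds^2=f^{-1/2}\big(2dX^+dX^-+dX^adX^a\big)+f^{1/2}dY^IdY^I,
\end{equation}
with $e^\phi=f^{(3-p)/4}$ and $C_{0\ldots p}=\pm f^{-1}$. Here $f(Y^I)>0$ is harmonic and $1\le p\le7$. We compute the quadratic terms directly and fix the quartic term by supersymmetry.

We use three known facts \cite{CLPS,Sahakian,Wulff,Wulff2}. First, the Lagrangian is
\begin{equation}
{\cal L}=-\frac12g^{\alpha\beta}e_\alpha\cdot e_\beta+c\,e^m_\alpha\,\bar\theta\,\Gamma_m\big(g^{\alpha\beta}+\varepsilon^{\alpha\beta}\Sigma\big)D_\beta\theta+O(\theta^4).
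\label{LGS}
\end{equation}
Here $g^{\alpha\beta}$ is the world-sheet metric density, with determinant $-1$, and $e^m_\alpha$ is the pulled back vielbein. The matrix $\Sigma$ is $\Gamma_{11}$ in type IIA and $\sigma_3$ in type IIB, $D$ is the Killing spinor operator, and $c$ is a constant. Second, in the gauge $\Gamma^+\theta=0$ the only other term is $g^{\alpha\beta}\partial_\alpha X^+\partial_\beta X^+$ times a function of $Y$ and $\theta$ that is quartic in $\theta$. Third, each Killing spinor $\zeta$ extends to a symmetry $\delta\theta=\zeta+O(\zeta\theta^2)$, with a variation $O(\zeta\theta)$ of the bosonic coordinates. Its conserved current is
\begin{equation}
J^\beta=e^m_\alpha\,\bar\zeta\,\Gamma_m\big(g^{\alpha\beta}+\varepsilon^{\alpha\beta}\Sigma\big)\theta+O(\theta^3).
\label{J}
\end{equation}

\subsection{Terms quadratic in the fermions}

Let $U=\Gamma_J\partial_J\ln f$ and let $\nu$ run over $+,-,a$. The spin connection and the Ramond-Ramond field give
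\begin{equation}
D=d-\frac18f^{-1/2}dX^\nu\Gamma_\nu U(1-\Gamma_*)+\frac18dY^I\Big[\Gamma_{IJ}\,\partial_J\ln f\,(1-\Gamma_*)+\partial_I\ln f\;\Gamma_*\Big].
\end{equation}
The matrix $\Gamma_*$ is the usual brane involution, and the Killing spinors are $f^{-1/8}\zeta_0$ with $\Gamma_*\zeta_0=\zeta_0$. It is symmetric, commutes with $\Gamma_{IJ}$ and $\Gamma_{\nu\nu'}$, and anticommutes with $\Gamma_{\nu I}$ and $\Sigma$.

We impose $\Gamma^+\theta=0$ and $X^+=\sigma$. The $X^-$ equation says that $f^{-1/2}g^{\alpha\sigma}$ is a conserved current. Taking $\tau$ to be its potential, as in \cite{MTT} and (I), gives
\begin{equation}
g^{\sigma\sigma}=f^{1/2},\qquad g^{\tau\tau}=-f^{-1/2},\qquad g^{\tau\sigma}=0 .
\end{equation}
After this, $X^-$ enters ${\cal L}$ only through a total derivative. We choose $\varepsilon^{\sigma\tau}=1$ and rescale $\theta$ by a constant so that $c\,\bar\theta_1\Gamma_+\theta_2=\frac12\theta_1^T\theta_2$ for gauge fixed spinors. The bilinears $\bar\theta_1\Gamma_m\theta_2$ with $m\ne+$ vanish.

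The useful parameterization is
\begin{equation}
\theta=f^{-1/8}\,\Sigma\chi+f^{3/8}\,\psi,\qquad \Gamma_*\chi=-\chi,\quad\Gamma_*\psi=-\psi .
\label{theta}
\end{equation}
With $A^\pm=dY^I\Gamma_I\pm f^{-1/2}dX^a\Gamma_a$ we have
\begin{align}
e^m\Gamma_m&=f^{1/4}A^++f^{-1/4}\big(dX^+\Gamma_++dX^-\Gamma_-\big),\nonumber\\
D\theta&=f^{-1/8}\Sigma\,d\chi+f^{3/8}\Big(d\psi+\frac14A^-U\psi\Big)-\frac14f^{-1/8}dX^+\Gamma_+U\psi .
\end{align}
A nonzero term in (\ref{LGS}) contains exactly one $\Gamma_+$, taken from one of these two factors. Adding the two possibilities gives
\begin{align}
{\cal L}_2=\frac12\theta^T\Big\{&f^{1/8}\Sigma\chi'+f^{5/8}\Big[\psi'+\frac14(A^-_\sigma+A^+_\sigma)U\psi\Big]\nonumber\\
&+f^{-3/8}\dot\chi+f^{1/8}\Sigma\Big[\dot\psi+\frac14(A^-_\tau-A^+_\tau)U\psi\Big]\Big\}.
\end{align}

Define $\hat\Gamma_I=\Gamma_I$ and $\hat\Gamma_a=-\Gamma_a\Sigma$. On the eight-dimensional space where $\psi$ lives, these are $SO(8)$ gamma matrices, $\hat\Gamma_i^T\hat\Gamma_j=\delta^{ij}+\gamma^{ij}$. In particular $\gamma^{IJ}=\Gamma_{IJ}$ and $\gamma^{aJ}=-\Sigma\Gamma_{aJ}$. The two eigenspaces of $\Gamma_*$ are orthogonal, so up to total derivatives
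\begin{align}
{\cal L}={}&\frac12\big(f^{-1}\dot X^a\dot X^a-X'^aX'^a+\dot Y^I\dot Y^I-fY'^IY'^I\big)+\chi\dot\psi+\frac12\chi\chi'+\frac12f\psi\psi'\nonumber\\
&+\frac14f_J\big(Y'^IR^{IJ}+f^{-1}\dot X^aR^{aJ}\big)+\text{quartic terms}.
\label{Lsigma}
\end{align}
The momenta are $P_I=\dot Y^I$ and $\Pi_a=f^{-1}(\dot X^a+\frac14f_JR^{aJ})$. A Legendre transformation, written in the notation (\ref{Tdual}), gives
\begin{equation}
\hbar H_{GS}=T+V[f]+\int d\sigma\,w(Y,\psi,\chi),
\end{equation}
where $w$ is quartic in the fermions and has no derivatives.

\subsection{The quartic term}

It remains to show that $w=0$. This is clear for constant $f$, which is flat space, so we assume that $f$ is not constant. Under the boost in the $+-$ plane, $X^\pm$ have weight $\pm1$ and the gauge fixed $\theta$ has weight $-\frac12$.

Take first $\Gamma^+\zeta_0=0$, so that $\zeta$ also has weight $-\frac12$. The only variations allowed by the weights are $\delta\theta=\zeta$ and a variation of $X^-$. By (\ref{theta}) this is a constant shift of $\chi$. The variation of $w$ has no derivatives and cannot be a total derivative. Hence $w$ does not depend on $\chi$.

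Take next $\Gamma^-\zeta_0=0$. The linear part of (\ref{J}) is
\begin{equation}
J^\tau=f^{1/8}\bar\zeta_0\big(-f^{-1/2}A^+_\tau+A^+_\sigma\Sigma\big)\theta
=\bar\zeta_0\hat\Gamma_i\big(Y'^i\chi-P_i\psi\big)+\text{cubic terms}.
\end{equation}
All powers of $f$ have cancelled, and we recognize the density of $Q_\eps$. The current has one world-sheet derivative and weight $-\frac12$, so its only higher term has the form $\partial X^+\theta^3$. The conserved charge is therefore $Q_\eps+\int d\sigma\,u(Y,\psi,\chi)$, where $u$ is cubic in the fermions and has no derivatives.

Since $Q_\eps$ commutes with $T+V[f]$, the cubic part of the conservation law is
\begin{equation}
\int d\sigma\left(P_I\frac{\partial u}{\partial Y^I}+\dot\psi\frac{\partial u}{\partial\psi}+\dot\chi\frac{\partial u}{\partial\chi}\right)=\pm\int d\sigma\,Y'^i\frac{\partial w}{\partial\psi^i},
\label{cons}
\end{equation}
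with $\dot\psi=-\chi'$ and $\dot\chi=-f\psi'+O(Y'\psi)$. The sign will not matter. Only the first term contains $P_I$, so $u$ is independent of $Y$. Let $u_k$ be the part of $u$ of degree $k$ in $\chi$. For $Y'=0$, the terms in (\ref{cons}) with two $\chi$'s give
\begin{equation}
\int d\sigma\,\chi'\frac{\partial u_1}{\partial\psi}+f\int d\sigma\,\psi'\frac{\partial u_3}{\partial\chi}=0 .
\end{equation}
Because $f$ takes more than one value, each integral vanishes. Varying the first with respect to $\psi$ gives $u_1=0$. The left side of (\ref{cons}) then has no term without $\chi$, so the right side vanishes and $w=0$.

We conclude that $H_{GS}=H$. For $p=3$ this proves the proposal of (II). For $f\propto(Y^IY^I)^{-2}$ it proves the equivalence with the Metsaev-Tseytlin action that was expected there.

\section{Many holes: absence of contact terms}
\label{many}

We turn to the Dyson series of (\ref{H}), whose $n$-th term describes $n$ small holes. We show that it generates no relevant or marginal operator and that it is ultraviolet finite. These are local questions, so we work on the Euclidean plane and expand around a point $y_0$ away from the branes, $Y=y_0+\xi$.

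\subsection{A supersymmetric cutoff}

The vertex $V[h]$ contains only $\xi$ and $\psi$. Their free propagators follow from (\ref{free}):
\begin{equation}
\langle\xi^i(x)\xi^j(0)\rangle=\hbar\,\delta^{ij}C(x),\qquad
\langle\psi^i(x)\psi^j(0)\rangle=\hbar\,\delta^{ij}\partial_\sigma C(x),
\label{prop}
\end{equation}
where $C(\bk)=1/\bk^2$ and $\bk=(\omega,k)$. For a parallel direction, $\langle\Pi_a\Pi_b\rangle=\hbar\,\delta_{ab}k^2/\bk^2$, which equals $\langle\xi'^a\xi'^b\rangle$. So the same Feynman rules hold for every $p$.

Let $K_\mu(\bk)$ be a smooth family of cutoff functions, even in $\omega$ and in $k$. We require $K_\mu=1$ for $|\bk|\le\mu/c_0$ and $K_\mu=0$ for $|\bk|\ge c_0\mu$, with $c_0>1$ fixed. We also require $|\partial_{\bk}^j\partial_\mu K_\mu|\le{\rm const}_j\,\mu^{-1-j}$. The standard example is $K(\bk^2/\mu^2)$. In both propagators we set
\begin{equation}
C(\bk)=\frac{K_\Lambda(\bk)-K_\mu(\bk)}{\bk^2},
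\label{cutoff}
\end{equation}
so that $\Lambda$ is an ultraviolet cutoff and $\mu$ an infrared one. The effective interaction $L$ is defined by
\begin{equation}
e^{-L[Y,\psi]/\hbar}=\Big\langle\exp\Big(-\frac1\hbar\int d\tau\,V[h](Y+\tilde\xi,\psi+\tilde\psi)\Big)\Big\rangle,
\qquad L=\sum_{n\ge1,\ \ell\ge0}\hbar^\ell L_{n,\ell},
\label{Ldef}
\end{equation}
where the tilded fields are contracted with (\ref{prop}). The term $L_{n,\ell}$ is the sum of connected diagrams with $n$ holes and $\ell$ loops. We drop its field independent part.

Let $L^{r,s}_{n,\ell}$ be the kernel with $r$ legs $\xi$ and $s$ legs $\psi$, with the momentum conserving delta function removed. It is a finite sum of convergent integrals and is smooth in the external momenta. Correlation functions, including those of $P$, $\chi$ and $X^a$, are obtained by attaching free propagators to these kernels.

For any even function $C$, the propagators (\ref{prop}) satisfy
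\begin{equation}
\big\langle Q_\eps\big(\xi^i(x)\psi^j(0)\big)\big\rangle=\langle\psi^i(x)\psi^j(0)\rangle+\langle\xi^i(x)\xi'^j(0)\rangle=0 .
\end{equation}
As $Q_\eps$ is linear, Wick's theorem extends this to any product of fields. The vertex is invariant as well, so
\begin{equation}
Q_\eps L_{n,\ell}=0
\label{ward}
\end{equation}
holds exactly at finite $\mu$ and $\Lambda$. Moreover, $V[h]$ has no $\tau$ derivatives and $C$ is even in $\omega$. Hence $L$ is even under $\tau\to-\tau$.

\subsection{The local part of $L$}

Expand each kernel around zero momentum and keep the terms with $j$ powers of momenta and $j+s/2\le2$. They define a local functional $L^{\rm loc}_{n,\ell}$, which contains all the relevant and marginal couplings. Equation (\ref{ward}) is homogeneous in the dimension, so it holds for $L^{\rm loc}_{n,\ell}$ by itself. By section \ref{operator},
\begin{equation}
L^{\rm loc}_{n,\ell}=\int d\tau\,V[F_{n,\ell}],\qquad \partial_i\partial_iF_{n,\ell}=0 .
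\label{Fharm}
\end{equation}

The diagrams give a second piece of information. The value $F_{n,\ell}(y_0)$ is read off from the kernel with two legs $\xi$, and an additional leg of zero momentum acts as $\partial/\partial y_0$. A vertex with $m$ legs carries $m-2$ derivatives of $h$, so a diagram with two legs and $\ell$ loops carries $2\ell$ of them. Therefore
\begin{equation}
F_{n,\ell}(y)={\cal F}_{n,\ell}(\partial_1,\ldots,\partial_n)\,h(y_1)\cdots h(y_n)\Big|_{y_1=\cdots=y_n=y}.
\label{Fpoly}
\end{equation}
Here ${\cal F}_{n,\ell}$ is a symmetric, $SO(8)$ invariant polynomial, homogeneous of degree $2\ell$. Its coefficients depend on the cutoffs but not on $h$.

For one hole, ${\cal F}_{1,\ell}$ is a multiple of the $\ell$-th power of the Laplacian. Hence $F_{1,0}=h$, and $F_{1,\ell}=0$ for $\ell\ge1$. In particular, normal ordering does not change $V[h]$.

For $n\ge2$ we use that (\ref{Fharm}) holds for \emph{every} harmonic $h$, and so also for complex ones. Let ${\cal N}=\{q\in\mathbb{C}^8:q^2=0\}$ and take $h=\sum_{m=1}^n c_m\,e^{q_m\cdot y}$ with $q_m\in{\cal N}$. The coefficient of $c_1\cdots c_n$ in the Laplace equation for $F_{n,\ell}$ gives
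\begin{equation}
(q_1+\cdots+q_n)^2\,{\cal F}_{n,\ell}(q_1,\ldots,q_n)=0\qquad\text{on }{\cal N}^n .
\end{equation}
The cone ${\cal N}$ is an irreducible variety, and therefore so is ${\cal N}^n$. If a product of two polynomials vanishes on it, one of them does. The first factor is $2\sum_{m<m'}q_m\cdot q_{m'}$, which is not identically zero. Hence ${\cal F}_{n,\ell}=0$ on ${\cal N}^n$.

Harmonic polynomials are spanned by the powers $(q\cdot y)^m$ with $q\in{\cal N}$. Any harmonic function thus agrees, to any finite order at a given point, with a finite sum of these exponentials. It follows that $F_{n,\ell}=0$ for all harmonic $h$. This step is a special case of the known absence of nonlinear symmetries of the Laplace equation in more than two dimensions \cite{SS}.

We have shown that, for all $\mu$ and $\Lambda$,
\begin{equation}
L^{\rm loc}=\int d\tau\,V[h] .
\label{main}
\end{equation}
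The argument also excludes finite contact terms added by hand. Consider a term of the class studied in section \ref{operator} whose coefficients are fixed polynomials of degree $n\ge2$ in $h$ and its derivatives. If it is supersymmetric for all harmonic $h$, it vanishes.

\subsection{Removing the cutoff}

Equation (\ref{main}) removes the overall divergences. Nested and overlapping ones are controlled by the flow equation in appendix \ref{bounds}. Take two regularizations, $(K,\Lambda)$ and $(\tilde K,\tilde\Lambda)$, whose cutoff functions agree at all scales below some $\Lambda_0\le\Lambda,\tilde\Lambda$. The result is that, for $\mu\le\Lambda_0$,
\begin{equation}
\big|L^{r,s}_{n,\ell}-\tilde L^{r,s}_{n,\ell}\big|\le\Big(\frac\mu{\Lambda_0}\Big)^{1/2}\mu^{2-s/2}\,{\cal B}\big(|\bk|/\mu\big).
\label{cauchy}
\end{equation}
Here $|\bk|$ is the largest external momentum, and ${\cal B}$ is a polynomial that does not depend on $\mu$, $\Lambda_0$, $\Lambda$ or $\tilde\Lambda$. Thus \emph{every kernel converges as $\Lambda\to\infty$, with no counterterms, and the limit does not depend on the shape of the ultraviolet cutoff.} The kernels have any number of legs at arbitrary momenta, so the statement is not tied to a particular classical solution.

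\subsection{Summing the holes, and the limit \adss}

The result is not restricted to small $h$. The canonical rescaling $(Y,\psi)\to z(Y,\psi)$, $(P,\chi)\to z^{-1}(P,\chi)$ gives
\begin{equation}
T+V[f]\ \to\ z^{-2}\big(T+V[\tilde f]\big),\qquad \tilde f(y)=z^4f(zy),
\end{equation}
and the overall factor is absorbed into $\tau$. For any positive harmonic $f$ we can therefore arrange that $f=1$ at the expansion point. This sums all insertions of $h(y_0)$ into the propagator.

Every remaining vertex carries at least one derivative of $h$. A diagram with $r+s$ legs carries $2\ell+r+s-2$ derivatives in total, so
\begin{equation}
n\le2\ell+r+s-2 .
\end{equation}
Each order in $\alpha'$ is then a finite sum of the kernels just studied, with its exact dependence on $f$.

This includes $f\propto(Y^IY^I)^{-2}$, which is \adss. On the Euclidean plane, $\sigma$-gauge differs from the usual gauge $X^+=\tau$ only in the names of the axes. Hence the light-cone action of \cite{MTlc,MTT} is finite at every loop order when it is written with the fermions (\ref{theta}), with $\Pi_a$ kept as an auxiliary field, and with the flat measure for these variables.

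\section{Two checks of $V[f]$}
\label{checks}

The first check is the coefficient $\frac1{96}$. Take $p=3$ and $f=(Y^IY^I)^{-2}$, at the point $Y^I=\delta^{I6}$. There $f_J=-4\delta_{J6}$ and $f_{IJ}=-4\delta_{IJ}+24\delta_{I6}\delta_{J6}$. Eliminating $\Pi_a$ from (\ref{H}) and using (\ref{tt}), we find the quartic Lagrangian
\begin{equation}
{\cal L}_4=\frac1{32f}\sum_a\big(f_JR^{aJ}\big)^2-\frac1{96}f_{IJ}R^{Ik}R^{Jk}=\frac14(t_7+t_8)-\frac12t_6 .
\end{equation}
At the same point, eq.~(1.3) of \cite{MTT} has the quartic term $\frac12\sum_{m=1}^5(\eta\rho^{m6}\eta)^2+\frac12(\eta^2)^2$, in the notation used there. Matching the kinetic term of $\eta$ with $\frac12\psi\psi'$ gives $(\eta\rho^{m6}\eta)^2=-\frac14(R^{m6})^2$ and $(\eta^2)^2=\frac14(R^{78})^2$. Their term becomes
\begin{equation}
-\frac18\big(4t_6-t_7-t_8\big)+\frac18(t_7+t_8),
\end{equation}
which is the same.

The second check is a collision of two holes at one loop. Take $h=b\cdot(y-y_0)$ and the background $Y=y_0+v\sigma$, with $b\cdot v=0$. The vertices quadratic in the fluctuations are $(b\cdot\xi)(v\cdot\xi')$ and $-\frac14\psi B\psi$, where $B=v_ib_j\gamma^{ij}$ and ${\rm tr}B^2=-8b^2v^2$. Per unit area, the boson and fermion loops give
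\begin{equation}
L_{2,1}=\Big(-\frac12b^2v^2-\frac1{16}\,{\rm tr}B^2\Big)\int\frac{d^2\bk}{(2\pi)^2}\,k^2C(\bk)^2=0 .
\end{equation}
Each loop diverges logarithmically, and by itself would require a contact term $(\partial h)^2Y'^2$ of order $\lambda^2$. The two cancel for any cutoff function, as (\ref{main}) requires.

\section{Comments on holes of finite size}
\label{finite}

We have not proved that the full non-local operator $\Pp$ needs no contact terms. In (II), a slit of half-width $\sigma_0$ comes with the factor $\exp\big(-y^2/(4|\ln\sin\frac{\sigma_0}2|)\big)$, in units where $\alpha'=2$. This suggests that holes of fixed size are invisible in the expansion in $\alpha'/y^2$, but it is not an estimate for diagrams in which several of them collide.

Section \ref{operator} does limit what such holes could do. Suppose that, far from a single stack of D3-branes, they produce a local functional of $Y$ and $\psi$. Suppose also that it is supersymmetric, even in $\tau$, $SO(6)$ invariant and zero at infinity. Its relevant and marginal part is then $V[F]$, where $F$ is a radial harmonic function that decays, namely a multiple of $1/y^4$. Under these assumptions, holes of finite size could change the coefficient in $h$ but not the form of the background. We took that coefficient from (II), where it is fixed by comparison with supergravity.

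\section{Conclusions}
\label{conclusions}

The small hole Hamiltonian of (II) is one member of the family (\ref{H}), (\ref{V}), labelled by a harmonic function. We showed that this family is exactly the GS string in $\sigma$-gauge in the background of parallel D$p$-branes. We then showed that it is finite and not renormalized, eqs.~(\ref{main}) and (\ref{cauchy}). The operator obtained from one small hole therefore generates the whole series, and the Hamiltonian stays linear in $g_sN$ at every order in $\alpha'$. The proof uses only the supersymmetries of the branes, which is why it applies to the full geometry as well as to \adss.

The results hold order by order in $\alpha'$, away from the branes and at fixed infrared cutoff. They do not address the convergence of that expansion. We also did not study, at the quantum level, the generators that act nonlinearly in this gauge, such as the Lorentz generators $J^{a-}$. That would be needed to conclude from our results that the backgrounds are exact solutions of covariant string theory. The cutoff (\ref{cutoff}) gives a definite setting in which to examine it.

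\appendix

\section{Useful $SO(8)$ formulas}
\label{formulas}

The $\gamma^i$ are real $8\times8$ matrices from the ${\bf 8}_c$ to the ${\bf 8}_s$, with $\gamma^i\gamma^{jT}=\delta^{ij}+\gamma^{ij}$. Antisymmetric matrices have zero expectation value in a commuting spinor. For unit $\eps$ the Clifford algebra then gives
\begin{equation}
\eps\,\gamma^{kT}\gamma^{ij}\gamma^l\eps=\delta^{ki}\delta^{jl}-\delta^{kj}\delta^{il}+\Omega_{ijkl}.
\end{equation}
Inserting $\psi=\psi^k\gamma^k\eps$ yields $R^{ij}=2\psi^i\psi^j+\Omega_{ijkl}\psi^k\psi^l$. The form $\Omega$ is nonzero, because it gives the components of the nonzero traceless symmetric matrix $\eps\eps^T-\frac18$.

Suppose that $E_\eps^TGE_\eps$ does not depend on $\eps$. Then $G$ commutes with $E_\eps E_{\eps'}^T$ for all $\eps,\eps'$. By triality, the $E_\eps$ are chiral gamma matrices for the vector space ${\bf 8}_c$. Their even products generate all $8\times8$ matrices, so $G$ is a multiple of the identity.

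Let ${\bf 35}_v$, ${\bf 35}_s$, ${\bf 35}_c$ be the traceless symmetric squares of ${\bf 8}_v$, ${\bf 8}_s$, ${\bf 8}_c$. Four-forms decompose as $\Lambda^4{\bf 8}_v={\bf 35}_s\oplus{\bf 35}_c$, so by triality
\begin{equation}
\Lambda^4{\bf 8}_s={\bf 35}_v\oplus{\bf 35}_c .
\label{L4}
\end{equation}
No four-form can be built bilinearly from two symmetric tensors, since each supplies at most one antisymmetrized index. Hence ${\bf 35}_v\otimes{\bf 35}_v\otimes{\bf 35}_c$ has no singlet, and by triality neither does ${\bf 35}_c\otimes{\bf 35}_c\otimes{\bf 35}_v$. With (\ref{L4}), this shows that there is no covariant map ${\bf 35}_v\otimes{\bf 35}_c\to\Lambda^4{\bf 8}_s$.

Finally, (\ref{L4}) says that $R^{ij}R^{kl}$ is the sum of a four-form and a term built from Kronecker deltas and a traceless symmetric tensor. The four-form drops out of $(R^{ij})^2$. Calling $t_i$ the diagonal entries of the symmetric tensor, we have
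\begin{equation}
(R^{ij})^2=t_i+t_j\quad(i\neq j,\ \text{no sum}),\qquad\sum_it_i=0 .
\label{tt}
\end{equation}

\section{Bounds on the kernels}
\label{bounds}

We derive (\ref{cauchy}) by the method of \cite{Polchinski,KKS}. The usual renormalization conditions are replaced by (\ref{main}). Let $\Phi=(\xi,\psi)$, and let $\mathbf{C}$ be the matrix of propagators (\ref{prop}) divided by $\hbar$. Differentiating (\ref{Ldef}) gives
\begin{equation}
\partial_\mu L=\frac\hbar2\,\frac{\delta}{\delta\Phi}\cdot\partial_\mu\mathbf{C}\cdot\frac{\delta L}{\delta\Phi}-\frac12\,\frac{\delta L}{\delta\Phi}\cdot\partial_\mu\mathbf{C}\cdot\frac{\delta L}{\delta\Phi},\qquad L\big|_{\mu=\Lambda}=\int d\tau\,V[h],
\label{flow}
\end{equation}
with the usual signs for fermions. The matrix $\partial_\mu\mathbf{C}$ is supported in $\mu/c_0\le|\bk|\le c_0\mu$. Its $j$-th momentum derivative is $O(\mu^{-3-j})$ for bosons and $O(\mu^{-2-j})$ for fermions.

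Let $\partial^j$ be any derivative of order $j$ in the independent momenta, and set $d=2-s/2-j$. This is an integer because $s$ is even. The symbol ${\cal B}$ stands for polynomials with non-negative coefficients. They may depend on all the indices, on $h$ and $y_0$, and on the constants that bound the cutoff functions, but not on the cutoff scales.

\subsection{A uniform bound}

We first show that
\begin{equation}
\big|\partial^jL^{r,s}_{n,\ell}\big|\le\mu^{d}\,{\cal B}(|\bk|/\mu).
\label{bound1}
\end{equation}
The proof is by induction on $n+\ell$, for all $r,s,j$ together. At order $(n,\ell)$, the first term of (\ref{flow}) contains $L_{n,\ell-1}$ with two more legs. The second contains $L_{n_1,\ell_1}L_{n_2,\ell_2}$ with $n_1+n_2=n$, $\ell_1+\ell_2=\ell$ and $n_1,n_2\ge1$. All these kernels have smaller $n+\ell$, and at order $(1,0)$ the right side vanishes.

Insert (\ref{bound1}) on the right side. The loop integral gives a factor $\mu^2$. For a fermion line, the extra power of $\mu$ in $\partial_\mu\mathbf{C}$ compensates for the two additional legs $\psi$. Both terms then obey
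\begin{equation}
\big|\partial_\mu\partial^jL^{r,s}_{n,\ell}\big|\le\mu^{d-1}\,{\cal B}(|\bk|/\mu).
\label{rhs}
\end{equation}

If $d\le-1$, the initial value at $\mu=\Lambda$ is zero, because $V[h]$ has dimension two. Integrating (\ref{rhs}) from $\Lambda$ down to $\mu$ gives (\ref{bound1}). If $d\ge0$, we proceed in decreasing $j$ and use
\begin{equation}
\partial^jL(\bk)=\partial^jL(0)+\int_0^1dt\ \bk\cdot(\partial\,\partial^jL)(t\bk).
\label{taylor}
\end{equation}
By (\ref{main}), the first term vanishes for $d>0$ and is independent of the cutoffs for $d=0$. The second is at most $|\bk|\,\mu^{d-1}{\cal B}$. This proves (\ref{bound1}).

\subsection{Comparison of two cutoffs}

Let $\Delta=L-\tilde L$. We show by the same induction that, for $\mu\le\Lambda_0$,
\begin{equation}
\big|\partial^j\Delta^{r,s}_{n,\ell}\big|\le(\mu/\Lambda_0)^{1/2}\mu^{d}\,{\cal B}(|\bk|/\mu).
\label{bound2}
\end{equation}
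Below $\Lambda_0$, the functionals $L$ and $\tilde L$ obey the same flow equation. In the difference of the two equations, each term has one factor $\Delta$ of lower order, and any other kernel obeys (\ref{bound1}). Therefore
\begin{equation}
\big|\partial_\mu\partial^j\Delta^{r,s}_{n,\ell}\big|\le\Lambda_0^{-1/2}\mu^{d-1/2}\,{\cal B}(|\bk|/\mu).
\end{equation}

For $d\le-1$, the integral from $\mu$ to $\Lambda_0$ is at most $2\Lambda_0^{-1/2}\mu^{d+1/2}{\cal B}$. By (\ref{bound1}), the boundary value at $\Lambda_0$ is at most $\Lambda_0^d\,{\cal B}$, and $\Lambda_0^d\le(\mu/\Lambda_0)^{1/2}\mu^d$. For $d\ge0$ we use (\ref{taylor}), whose first term now vanishes by (\ref{main}). This proves (\ref{bound2}), and the case $j=0$ is (\ref{cauchy}).

\end{document}
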